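\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stiffness of a Two-Component Quantum Liquid with Hyperbolic Interactions beyond the Asymptotic Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the twisted Bethe equations of the sinh-cosh (SC) model, so far inferred from scattering data, describe the true adiabatic ground state on a ring, at every density and for all couplings $-1<s<0$. The spin wave equations hold exactly. The particle equations and the energy hold up to terms exponentially small in the length $L$ of the ring, at fixed density. We then determine the energy through order $1/L$, for all fluxes up to the threshold at which a rapidity becomes infinite. This establishes the stiffness, the susceptibility, their Luttinger relation and the Casimir energy directly from the Hamiltonian.
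\end{abstract}

\maketitle

% Introduction

In Ref.~\cite{rs}, R\"omer and Sutherland studied the response to a flux $\Phi$ of the SC model \cite{crm,sr93},
\begin{equation}
H=-\frac12\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
+s(s+1)\sum_{j<l}\sum_{m\in\mathbb Z}
\left[\frac{1+\sigma_j\sigma_l}{2\sinh^2(x_j-x_l+mL)}
-\frac{1-\sigma_j\sigma_l}{2\cosh^2(x_j-x_l+mL)}\right].
\label{ham}
\end{equation}
Here $\sigma_j=\pm1$ labels the species, and the sum over $m$ places the system on a ring of length $L$. For $-1<s<0$ they found the stiffness $D=v_s/2\pi(1+s)$ and the Luttinger relation $D\chi^{-1}=v_s^2$, with $v_s$ the spin wave velocity and $\chi$ the susceptibility \cite{rs,rspla}. These formulas parallel those of the Heisenberg-Ising (H-I) chain \cite{ss}. They rest on the asymptotic Bethe ansatz (AsymBA), which uses the wave function where all particles are far apart. At finite density no such region exists. Reference~\cite{rs} suggested that the resulting errors are exponentially small in $L$. This matters, because the stiffness is an energy of order $1/L$, and even a proof that the AsymBA gives the correct energy per particle would say nothing about it.

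We know of no proof of this suggestion. For one component, the AsymBA has been checked in the classical limit \cite{di}. Exact quantization conditions and a quantum spectral curve have been obtained from gauge theory \cite{ns,gn}, and for two particles from isomonodromy \cite{bgg}, but without bounds at fixed density. Luttinger relations \cite{hal} have been proved for weakly coupled lattice fermions \cite{bm}. The rigorous finite-size results of Refs.~\cite{koz,dkkmt} concern the H-I chain and the six-vertex model, where Bethe's wave function is exact.

In this Letter we prove the suggestion, with no restriction on the density or on the coupling in $-1<s<0$. Put $g=1+s$ and $\kappa=-s$. Let $N$ be even, and let $M=N/2-n\ge1$ particles have $\sigma=-1$, with $n\ge0$. We take bosons, with the behavior $|x_j-x_l|^{g}$ at collisions of like particles \cite{sr93}. The wave function acquires the factor $e^{-i\sigma_j\Phi/2}$ under $x_j\to x_j+L$. Let $E(n,\Phi)$ be the eigenvalue of (\ref{ham}) reached from the ground state at $\Phi=0$ adiabatically, that is, by analytic continuation along real $\Phi$. Up to signs, the phase shifts of Ref.~\cite{sr93} are
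\begin{equation}
\theta_0(k)=2\arg\frac{\Gamma(1+ik/2)}{\Gamma(g+ik/2)},\qquad
\theta_m(k)=2\arctan\Big(\cot\frac{m\pi\kappa}{2}\tanh\frac{\pi k}{2}\Big),\quad m=1,2.
\end{equation}

Our first result is the following. {\em Fix $s$, $n$ and any $d_0>0$. There are $c,C,L_0>0$ such that, whenever $L\ge L_0$, $N\le d_0L$ and $|\Phi|<2\pi g(n+1)$, there exist real $k_1<\dots<k_N$ and $\lambda_1<\dots<\lambda_M$ with}
\begin{subequations}\label{ba}
\begin{align}
Lk_j+\sum_l\theta_0(k_j-k_l)+\sum_a\theta_1(k_j-\lambda_a)&=2\pi I_j-\Phi/2+\beta_j,\label{bak}\\
\sum_j\theta_1(\lambda_a-k_j)-\sum_b\theta_2(\lambda_a-\lambda_b)&=2\pi J_a+\Phi,\label{bal}
\end{align}
\end{subequations}
{\em where $I_j=j-(N+1)/2$, $J_a=a-(M+1)/2$, and}
\begin{equation}
|\beta_j|\le Ce^{-cL},\qquad \Big|E(n,\Phi)-\frac12\sum_jk_j^2\Big|\le Ce^{-cL}.
\label{err}
\end{equation}

To state the second result, we introduce the kernels $A_m=\theta_m'/2\pi$ and $S(x)=1/(4\kappa\cosh\alpha x)$, with $\alpha=\pi/2\kappa$. Their Fourier transforms are
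\begin{equation}
\tilde A_0=e^{-g|\omega|}\frac{\sinh\kappa\omega}{\sinh\omega},\quad
\tilde A_1=\frac{\sinh g\omega}{\sinh\omega},\quad
\tilde A_2=\frac{\sinh(1-2\kappa)\omega}{\sinh\omega},\quad
\tilde S=\frac{\tilde A_1}{1+\tilde A_2}=\frac1{2\cosh\kappa\omega}.
\end{equation}
The kernel $R=A_0+A_1*S$ is a sum of convolutions of positive functions, and $\int R=1-g/2$. Hence the equations
\begin{equation}
\rho(k)=\frac1{2\pi}+\int_{-B}^BR(k-k')\rho(k')dk',\qquad
\epsilon'(k)=k+\int_{-B}^BR(k-k')\epsilon'(k')dk'
\label{int}
\end{equation}
have unique smooth solutions, and $\int_{-B}^B\rho=d$ fixes $B$. As in the AsymBA, we set
\begin{equation}
e_0=\frac12\int_{-B}^Bk^2\rho\,dk,\qquad v_c=\frac{\epsilon'(B)}{2\pi\rho(B)},\qquad
v_s=\frac1{2\pi}\frac{\int_{-B}^Be^{\alpha k}\epsilon'\,dk}{\int_{-B}^Be^{\alpha k}\rho\,dk}.
\end{equation}
{\em As $L\to\infty$ at fixed $s$, $n$ and $d=N/L$, uniformly for $|\Phi|\le2\pi g(n+1)$,}
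\begin{equation}
E(n,\Phi)=Le_0-\frac{\pi(v_c+v_s)}{6L}
+\frac{\pi v_s}{L}\left[(1+s)n^2+\frac{\Phi^2}{4\pi^2(1+s)}\right]+o(1/L).
\label{main}
\end{equation}

The proof has four steps. We (i) derive an exact Baxter equation from the wave function, (ii) extract Eqs.~(\ref{ba}) from it when the momenta are not too crowded, (iii) show by continuity from the dilute limit that they never become too crowded, and (iv) expand in $1/L$. The use of a Baxter equation and a Hill system follows the treatment of the Toda chain \cite{toda}. A link between such monodromy problems and H-I Bethe equations is also suggested by the duality of Ref.~\cite{gk}.

% Step (i)

We begin by making the model precise. Write $H=H_0+W$, where $H_0$ describes two independent Sutherland gases with pair potential $-g\kappa\sum_m(x+mL)^{-2}$. Since $x^{-2}>\sinh^{-2}x$, the remainder $W$ is nonnegative. It is also periodic and real analytic. Let $\Delta_0=\prod|\sin\pi(x_j-x_l)/L|$, taken over like pairs. Let $\mathcal D$ consist of the functions $\Delta_0^gf$, with $f$ smooth, twisted, and symmetric in each species. The operator $H_0$ has a complete set of eigenfunctions in $\mathcal D$, given by Jack polynomials \cite{jack}, and this defines $H_0$ and $H$ as self-adjoint operators with compact resolvent.

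Every eigenfunction $\psi$ of $H$ lies in $\mathcal D$. Indeed, after the twist is factored out, the trigonometric polynomials $f$ of degree at most $m$ form an invariant space of $H_0$. On its complement $H_0\ge{\rm const}\cdot m^2$. If $\psi$ is within $O(m^{-r})$ of this space, then so is $W\psi$, because $W$ is analytic. The eigenvalue equation then improves $r$ to $r+2$, so all $r$ are allowed. By Bernstein's inequality, each derivative of such a polynomial is bounded by a power of $m$ times $\|\Delta_0^gf\|_2$. Thus $f$ is smooth.

At $\Phi=0$, $H_0$ is, up to a constant, given by the Dirichlet form $\frac12\int|\nabla f|^2\Delta_0^{2g}$. The ground state of $H$ is therefore simple and positive. The Jack basis shows that, after rescaling, the resolvent is norm continuous in $\kappa$, $L$ and $\Phi$. Finally, $H$ is an analytic family in $\Phi$, so $E$ and $\psi$ continue analytically to all real $\Phi$ \cite{kato}.

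Let $\vartheta(z)\propto\sum_\nu c_\nu e^{2\nu z}$, where $\nu\in\mathbb Z+\frac12$, $c_\nu=(-1)^{\nu-1/2}e^{-L\nu^2}$ and $\vartheta'(0)=1$. With $\hat x_j=x_j+i\pi(1-\sigma_j)/4$, the pair potential is $-g\kappa V_{jl}$, where $V_{jl}=-(\ln\vartheta)''(\hat x_j-\hat x_l)$. It is known \cite{os} that the differential operators
\begin{equation}
P(u)=\sum_{\rm partial\ pairings}\ \prod_{{\rm pairs}\ jl}g\kappa V_{jl}\prod_{{\rm unpaired}\ j}(u+i\partial_j)
\end{equation}
commute with each other and with $H$. Put $\Delta(x)=\prod_{j<l}\vartheta(\hat x_j-\hat x_l)$. For both $\gamma=g$ and $\gamma=\kappa$ we have a version of Hasegawa's formula \cite{has},
\begin{equation}
P(u)\,|\Delta|^\gamma f=\frac{|\Delta|^\gamma}{\Delta}
\prod_j(u+i\partial_{x_j}+i\gamma\partial_{\xi_j})\,f(x)\Delta(\xi)\Big|_{\xi=x}.
\label{hase}
\end{equation}
To check it, apply the operators $i\partial_{x_j}+i\gamma\partial_{\xi_j}$, with distinct $j$, to $\ln\Delta(\xi)-\gamma\ln\Delta(x)$ at $\xi=x$. One of them gives zero, two give $g\kappa V_{jl}$, and three or more give zero.

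A smooth function that is antisymmetric in each species is divisible by $\Delta$, so (\ref{hase}) shows that $P(u)$ preserves $\mathcal D$. For real $u$ it is symmetric there. This follows by partial integration for large $g$, with $\kappa=1-g$, and then by analyticity for ${\rm Re}\,g>0$. Since the ground state is simple for small $\Phi$, we obtain
\begin{equation}
P(u)\psi=p(u)\psi,\qquad p(u)=\prod_j(u-r_j),\qquad E=\frac12\sum_jr_j^2,
\label{peig}
\end{equation}
with $p$ a real polynomial. The weak form $\langle P(u)\Psi,\psi\rangle=p(u)\langle\Psi,\psi\rangle$, $\Psi\in\mathcal D$, shows that (\ref{peig}) continues analytically to all real $\Phi$. It also shows that $p$ is continuous in $(\kappa,L,\Phi)$ near $\Phi=0$.

We now adapt the interlacing kernel of Ref.~\cite{kms} to two species; related kernels appear in Ref.~\cite{kern}. Fix a configuration $y$ with $\psi(y)\ne0$. If $\sigma_j=+1$, let $x_j$ run from $y_j$ to the next like $y$ on its right. If $\sigma_j=-1$, let it run from the next like $y$ on its left to $y_j$. On this box $t=\sum_j(x_j-y_j)$ ranges over $[-L,L]$. Define the entire function
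\begin{equation}
Q(u)=\frac{(-1)^{N/2}e^{i\Phi/2}}{\Gamma(g)^N\psi(y)}\int_{\rm box}e^{-iut}K\psi(x)\,d^Nx
\equiv\int_{-L}^Le^{-iut}\varphi(t)dt,\qquad
K=\left|\frac{\Delta(x)\Delta(y)}{\prod_jw(\hat x_j)}\right|^\kappa,
\label{Q}
\end{equation}
where $w(z)=\prod_l\vartheta(z-\hat y_l)$.

Complete $w_1=w$ to a basis $w_1,\dots,w_N$ of the theta functions with the same multipliers. Then $\det w_l(\hat\xi_j)$ is a nonzero multiple of $\Delta(\xi)\vartheta(\sum\xi_j-\sum y_j)$. Since $(\partial_x+\kappa\partial_\xi)\,w(\hat x)^{-\kappa}w_1(\hat\xi)$ vanishes at $\xi=x$, the product $\prod_j(\partial_{x_j}+\kappa\partial_{\xi_j})$ annihilates $\prod_jw(\hat x_j)^{-\kappa}\det w_l(\hat\xi_j)$ there. By (\ref{hase}) with $\gamma=\kappa$, this says $\sum_\nu c_\nu e^{2\nu t}P(2i\kappa\nu)K=0$. We multiply by $e^{-iut}\psi$ and move $P$ onto $\psi=|\Delta|^gf$, using $P(u)^T=P(-u)$. For fixed smooth $f$ there are again no boundary terms at large $g$, and the integrals are analytic for ${\rm Re}\,g>0$. The result is
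\begin{equation}
\sum_\nu c_\nu\,p(u+2ig\nu)\,Q(u+2i\nu)=0,
\label{bax}
\end{equation}
an equation of the type studied in Ref.~\cite{gn}. Equivalently, as a distribution on the whole line,
\begin{equation}
\sum_\nu c_\nu e^{2\nu t}\,p(-i\partial_t-2i\kappa\nu)\,\varphi=0.
\label{ode}
\end{equation}
This equation has order $N$ and is invariant under $t\to t+i\pi$. Its leading coefficient is proportional to $\vartheta(t)$, so its only singularities are regular ones, at $L\mathbb Z+i\pi\mathbb Z$. Shifting $\nu$ by one shows that, if $F(u)$ solves (\ref{bax}), so does $e^{\pm iuL}F(u\pm2i\kappa)$.

The flux enters through the behavior of $Q$ at large real $u$. The function $K\psi$ is a smooth function times the powers $-\kappa$ of the distances to the faces of the box. Hence the leading terms come from the corners \cite{erd}. A lower end contributes $\Gamma(g)(iu)^{-g}$ and an upper end $\Gamma(g)(-iu)^{-g}$. The smooth factor contains $\Delta(x)$, so only the four corners survive at which all members of each species sit at the same end. Since $Ke^{\kappa t^2/L}$ is periodic in every $x_j$, we find for $u\to\pm\infty$
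\begin{equation}
(-1)^{N/2}Q(u)=\frac{e^{-\kappa L-iuL}}{(-iu)^{Ng}}+\frac{e^{-\kappa L+iuL}}{(iu)^{Ng}}
+\frac{2\cos(\Phi/2\mp\pi gn)+o(1)}{|u|^{Ng}}.
\label{corner}
\end{equation}
The first two terms come from the corners $t=\pm L$, near which $\varphi\sim(-1)^{N/2}e^{-\kappa L}(L-|t|)^{Ng-1}/\Gamma(Ng)$.

% Step (ii)

For the second step we suppose that the $r_j$ are real and that
\begin{equation}
r_{j+1}-r_j\ge\frac{\pi g}{(1-2c)L},
\label{space}
\end{equation}
with a constant $0<c<1/4$ to be chosen later. From now on $L$ is large and $N\le d_0L$. Constants in the estimates of this step are independent of $N$, and uniform for $\kappa$ in a compact part of $(0,1)$. For real $x$, the function $U(b)=\ln|p(x+ib)|$ is even and increases with $|b|$. Comparing the sum $U'$ with an integral gives $U'\le(1-2c)L/g+1/b$, and so
\begin{equation}
0\le U'(b)\le(1-c)L/g\qquad{\rm for}\quad b\ge b_0\equiv g/cL.
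\label{slope}
\end{equation}
This bound lets the Gaussian $c_\nu$ dominate the $N$-fold products in (\ref{bax}). We use it twice.

First we define the momenta $k_j$ as the Floquet exponents of (\ref{ode}) in the strip $0<{\rm Re}\,t<L$. A Floquet solution has the form $\sum_l(-1)^le^{lL}f_l\,e^{i(k+i\kappa+2il)t}$, where $f_l=O(e^{-L'|l|})$ for every $L'<L$, and
\begin{equation}
\sum_le^{-L(l-m)^2}p\big(k+2i(\kappa m+gl)\big)f_l=0,\qquad m\in\mathbb Z.
\label{hill}
\end{equation}
Put $x={\rm Re}\,k$, $b_l={\rm Im}\,k+2l$ and $\bar U(b)=U(\max(|b|,b_0))$. By (\ref{slope}),
\[
\bar U(\kappa b_m+gb_l)-\bar U(b_m)\le(1-c)L\left[\tfrac12(|b_l|-|b_m|)+|l-m|\right].
\]
Choose $m$ to maximize $|f_m|e^{(1-c)L|b_m|/2}$. Then (\ref{hill}) gives $|p(k+2im)|\le Ce^{-cL}e^{\bar U(b_m)}$. If $\varrho$ is the distance from $k+2im$ to the nearest $r_j$, then (\ref{space}) also gives $e^{\bar U(b_m)}\le C(1+b_0/\varrho)|p(k+2im)|$. Hence $\varrho\le Ce^{-cL}/L$.

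This bound persists when $L$ is increased in the $c_\nu$ at fixed $p$. In the limit, on the line ${\rm Re}\,t=L/2$, the equation becomes $p(-i\partial_t-i\kappa)\varphi=0$, with exponents $r_j$. By continuity each of the $N$ disjoint discs contains exactly one exponent, modulo $2i$. It is real, because (\ref{hill}) is invariant under $k\to\bar k$, $f_l\to\bar f_{-l}$. Thus
\begin{equation}
k_j\in\mathbb R,\qquad|k_j-r_j|\le Ce^{-cL}/L.
\label{kr}
\end{equation}

Second, call an entire solution $F$ of (\ref{bax}) {\em slow} if it grows subexponentially on vertical lines. Take $u=x+2im$ in (\ref{bax}), with $x$ real, and write $F_l=F(x+2il)$. Solve for $F_{m+1/2}$ if $m\ge0$, and for $F_{m-1/2}$ if $m<0$. The other term with $|\nu|=\frac12$ then has a coefficient of modulus at most one. By (\ref{slope}), the terms with $|\nu|=\frac12+l$ have coefficients at most $e^{-Ll(l+1)+2(1-c)Ll}\le e^{-2cLl}$. Given $F_{-1/2}$, this system is a contraction in the norm $\sup_l2^{-|l|}|F_l|$. Therefore any two slow solutions have a ratio of period $2i$, and the row $m=0$ gives
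\begin{equation}
p(x+ig)F(x+i)=e^{\mu(x)}p(x-ig)F(x-i),\qquad|\mu|\le Ce^{-2cL}.
\label{ratio}
\end{equation}
As it comes from a contraction, $\mu$ is continuous in $\kappa$ and $L$, and analytic in the coefficients of $p$.

We now split $Q$ into slow pieces. Let $\Pi(u)=\prod_j\sinh\frac\pi2(u-k_j)$. For large ${\rm Re}\,u$, cut the $t$ integral in (\ref{Q}) at a point $t_0\in(0,L)$ and at a point of $(-L,0)$, and continue each cut end by a vertical ray to $-i\infty$. This gives $Q=Q_-+Q_0+Q_+$, with the three contours containing $-L$, $0$ and $L$. Each piece solves (\ref{bax}), by partial integration.

The pieces continue meromorphically. Let $\sum_la_lz^l=\prod_j(z-e^{\pi(k_j+i\kappa)})$. The Cayley-Hamilton theorem for the monodromy gives $\sum_la_l\varphi(t-i\pi l)=0$ in the right strip, and so
\begin{equation}
\Big(\sum_la_le^{\pi lu}\Big)\int_{t_0}^{t_0\mp i\infty}e^{-iut}\varphi\,dt
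=\sum_la_le^{\pi lu}\int_{t_0}^{t_0-i\pi l}e^{-iut}\varphi\,dt
\end{equation}
for large $\pm{\rm Re}\,u$. Thus the ray integral becomes entire on multiplication by $\Pi(u-i\kappa)$, and for ${\rm Re}\,u\to-\infty$ it is given by the upward ray. In the left strip the factor is $\Pi(u+i\kappa)$, because $\varphi(t)\to e^{2\kappa t}\varphi(t+L)$ preserves (\ref{ode}). The cut points can be moved arbitrarily close to $0$ or to $\pm L$. It follows that $\Pi(u+i\kappa)\Pi(u-i\kappa)Q_0$ is slow, and so are the functions $F_\pm$ defined by
\[
Q_\pm(u)=e^{-\kappa L\mp iuL}F_\pm(u\mp2i\kappa)/\Pi(u\mp i\kappa).
\]
Watson's lemma at the regular singular points $\pm L$ shows that $Q_\pm$ supply the first two terms of (\ref{corner}). Thus both $F_+$ and $F_-$ are asymptotic to $\Pi(u)|u|^{-Ng}$ at both ends of any horizontal strip.

Write $F=F_+=hF^0$, where
\begin{equation}
1/F^0(u)=\prod_l\Gamma\Big(\frac{1+g+i(u-r_l)}2\Big)\,\Gamma\Big(\frac{1+g-i(u-r_l)}2\Big).
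\end{equation}
The function $h$ is analytic for $|{\rm Im}\,u|<1+g$, and by Stirling's formula it has nonzero limits at both ends. Equation (\ref{ratio}) reads $h(x+i)=e^{\mu(x)}h(x-i)$, and $e^\mu$ does not wind. By the argument principle, applied to slightly shifted strips of width two, $h$ has no zero for $|{\rm Im}\,u|\le1$. The maximum principle and the interior gradient estimate for the bounded harmonic function $\ln[h(x+ib)/h(x-ib)]$ then give
\begin{equation}
\left|\ln\frac{h(x+ib)}{h(x-ib)}\right|\le Ce^{-2cL},\qquad
|(\ln h)'(x+ib)|\le\frac{Ce^{-2cL}}{1-|b|},\qquad|b|<1.
\label{h}
\end{equation}

Every slow solution is therefore $F$ times an entire periodic function. By Liouville's theorem $F_-=F$ and $\overline{F(\bar u)}=F(u)$. We arrive at the exact representation
\begin{equation}
Q(u)=e^{-\kappa L-iuL}\frac{F(u-2i\kappa)}{\Pi(u-i\kappa)}
+e^{-\kappa L+iuL}\frac{F(u+2i\kappa)}{\Pi(u+i\kappa)}
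+\frac{(-1)^M\tau(u)F(u)}{\Pi(u+i\kappa)\Pi(u-i\kappa)}.
\label{three}
\end{equation}
Here $\tau$ is entire, periodic and of exponential growth, hence a Laurent polynomial in $e^{\pi u}$. Equation (\ref{corner}) and the absence of poles in $Q$ give
\begin{equation}
\lim_{u\to\pm\infty}\frac{\tau(u)}{\Pi(u)}=2\cos\Big(\frac\Phi2\pm\pi\kappa n\Big),\qquad
\tau(k_j\pm i\kappa)=(-1)^{M+1}X_j^{\mp1}\,\Pi(k_j\pm2i\kappa),
\label{tau}
\end{equation}
where
\begin{equation}
X_j=e^{ik_jL}\frac{F(k_j+i\kappa)}{F(k_j-i\kappa)}
\equiv\exp i\Big[k_jL+\sum_l\theta_0(k_j-k_l)-\beta_j\Big].
\label{X}
\end{equation}
By (\ref{kr}) and (\ref{h}), the real numbers $\beta_j$ so defined obey (\ref{err}). The $2N$ values in (\ref{tau}) determine $\tau$. Hence $\tau$ is real, continuous in $\kappa$ and $L$, and analytic in $p$. Neither $\tau$ nor $Q$ depends on $y$.

Conditions (\ref{tau}) are those met in the separation of variables for the inhomogeneous six-vertex model, and we treat them as is done there \cite{sov}. We look for $q(u)=e^{-\pi Mu/2}\sum_{m=0}^Mq_me^{\pi mu}\not\equiv0$ with
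\begin{equation}
\tau(u)q(u)=e^{-i\Phi/2}\Pi(u-i\kappa)q(u+2i\kappa)+e^{i\Phi/2}\Pi(u+i\kappa)q(u-2i\kappa).
\label{tq}
\end{equation}
Let $m$ run up to $N$ at first. We can then solve the $N$ homogeneous linear conditions
\begin{equation}
X_j\,q(k_j-i\kappa)=(-1)^{M+1}e^{-i\Phi/2}q(k_j+i\kappa).
\label{Xq}
\end{equation}
Up to the factor $e^{-\pi(N+M)u/2}$, the difference of the two sides of (\ref{tq}) is a polynomial of degree at most $2N$ in $e^{\pi u}$. By (\ref{tau}) it vanishes at the $2N$ points $k_j\pm i\kappa$ and at $e^{\pi u}=0$, hence identically. If $m$ is the actual degree of $q$, the limit $u\to+\infty$ requires
\[
\cos[\Phi/2+\pi\kappa n-2\pi\kappa(m-M)]=\cos[\Phi/2+\pi\kappa n].
\]
So $m=M$ whenever $\kappa$ is irrational and $\Phi\notin2\pi(\mathbb Z+\kappa\mathbb Z)$.

Now, the existence of a solution of degree at most $M$ amounts to the vanishing of certain minors. If (\ref{space}) holds strictly at $\Phi=0$, these minors vanish for all nearby $(\kappa,L,\Phi)$, by continuity. They are analytic in $\Phi$, so they vanish on any flux interval around zero on which (\ref{space}) stays strict.

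A solution $q$ with $M$ real zeros is unique up to a factor, even if some $k_j$ coincide. Indeed, let $q^*$ be another, and put $Y(u)=q(u+i\kappa)q^*(u-i\kappa)-q(u-i\kappa)q^*(u+i\kappa)$. Then $\Pi(u-i\kappa)Y(u+i\kappa)=e^{i\Phi}\Pi(u+i\kappa)Y(u-i\kappa)$, so $\Pi$ divides $Y$. But a nonzero $Y$ has at most $2M-2<N$ zeros per period. Thus $Y=0$, and $q$ divides $q^*$. Since (\ref{tq}) is real, it follows that real simple zeros $\lambda_a$ stay real and simple under small changes of the parameters. Equation (\ref{tq}) at $u=k_j+i\kappa$, which is (\ref{Xq}), and at $u=\lambda_a$ then gives (\ref{bak}) and (\ref{bal}) modulo $2\pi$.

% Step (iii)

In the third step we remove the assumption (\ref{space}). We first show that Eqs.~(\ref{ba}) reproduce it with room to spare. Let $\mathcal N_k(x)=\frac12\sum_j{\rm sgn}(x-k_j)$, define $\mathcal N_\lambda$ likewise, and set
\begin{equation}
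Z_s=A_1*\mathcal N_k-A_2*\mathcal N_\lambda-\Phi/2\pi,\qquad\eta=\mathcal N_\lambda-Z_s.
\end{equation}
Equation (\ref{bal}) says that $\eta$ jumps from $-\frac12$ to $\frac12$ at each $\lambda_a$.

The function $\eta$ is bounded uniformly in $N$, by an argument like the interlacing estimates of Ref.~\cite{dkkmt}. The difference $\delta=\mathcal N_\lambda-S*\mathcal N_k$ obeys $\delta+A_2*\delta=\eta-\Phi/2\pi$. It decreases between the jumps and tends to $\mp n/2$ at $\pm\infty$. Since $\int|A_2|=|1-2\kappa|<1$, the inequality
\[
\sup|\delta|\le\max\{n/2,\ \tfrac12+|\Phi|/2\pi+|1-2\kappa|\sup|\delta|\}
\]
bounds $\delta$, and hence $\eta$. Eliminating $\mathcal N_\lambda$ from (\ref{bak}), we obtain
\begin{equation}
Z_c(k_j)=I_j+\beta_j/2\pi,\qquad Z_c(k)=Lk/2\pi+(R*\mathcal N_k)(k)+(S*\eta)(k).
\label{Zc}
\end{equation}

Because $\theta_0$ and $\theta_1$ are increasing and bounded, $Z_c'\ge L/2\pi$, the $k_j$ are bounded, and $k_N-k_1\le2\pi d_0$. On $[k_1,k_N]$ we have $|\mathcal N_k-Z_c|\le1$. A partial integration therefore gives, on this interval,
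\[
Z_c'(k)=\frac L{2\pi}+\int_{k_1}^{k_N}R(k-k')Z_c'(k')dk'+O(1).
\]
Define $c'>0$ by $\int_{|k|\le2\pi d_0}R=1-g/2-c'$. Then $Z_c'\le[L+O(1)]/\pi(g+2c')$, and with (\ref{kr}),
\begin{equation}
r_{j+1}-r_j\ge[1-O(1/L)]\,\pi(g+2c')/L.
\label{better}
\end{equation}
We now fix $c$ so that $g/(1-2c)<g+c'$. For $L\ge L_0$, (\ref{better}) is then strictly stronger than (\ref{space}).

Next we need one point at which (\ref{space}) and (\ref{ba}) hold. Consider the homogeneous six-vertex model on $N$ sites, with anisotropy $-\cos\pi\kappa$ and $M$ reversed arrows. At $\kappa=\frac12$ its positive eigenvector is the free fermion Bethe state, whose real rapidities solve (\ref{bal}) with $k_j=\Phi=0$ \cite{baxter}. By the implicit function theorem the same is true at some $\kappa_0\in(\frac14,\frac12)$. We call the corresponding solution of (\ref{tq}) $\tau_*$, $q_*$. We take $\kappa=\kappa_0$ and $\Phi=0$, put $x=L\xi$, and let $L\to\infty$ at fixed $N$.

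The operator $L^2H_0$ is now independent of $L$. In each region of fixed cyclic order, the lowest Dirichlet eigenvalue of $-\frac12\nabla_\xi^2$ is $E_T=\frac12\sum(2\pi I_j)^2$, with eigenfunction $\psi_T=\prod_{j<l}|\sin\pi(\xi_j-\xi_l)|$. Trial functions supported away from collisions give $\limsup L^2E\le E_T$. Since $W\ge0$, a subsequence of the normalized ground states converges in norm, and weakly in the form domain of $H_0$. They are also uniformly bounded, because $\psi=e^{L^2(E-H)}\psi\le e^{L^2(E-H_0)}\psi$.

For unlike pairs, $L^2W$ is a narrowing barrier of diverging area, so the limit vanishes where they meet. For like pairs, it tends to $g\kappa\pi^2/\sin^2\pi(\xi_j-\xi_l)$, which cancels the potential in $H_0$. By Fatou's lemma this singular term has a finite expectation in the limit state. The limit therefore obeys Dirichlet conditions at all collisions and has kinetic energy at most $E_T$. So it equals $\mathcal A\psi_T$, where $\mathcal A\ge0$ depends only on the order of the species. Away from collisions, elliptic regularity gives convergence with all derivatives. Equation (\ref{peig}) then yields $Lr_j\to2\pi I_j$, and (\ref{space}) holds strictly.

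To identify $\tau$ we use (\ref{Q}) with equally spaced $y_j$. Let $\Upsilon$ be the sum of the oriented indicator functions of the arcs from $y_j$ to $x_j$. It takes the values $0,\pm1$ and jumps at each $x_j$ and $y_j$. For like and unlike pairs at separation $x$ we have $|\vartheta|\propto e^{\ell(x)}\prod_m(1\mp e^{-2|x+mL|})$, where $\ell''=2\sum_m\delta(x+mL)$ and $\ell(0)=0$. The factors $e^\ell$ in $K$ combine to $\exp(-\kappa\int_0^L\Upsilon^2)$. The remaining factors are bounded, apart from the integrable singularities at the faces. By dominated convergence, only those configurations survive in which one $x$ lies at a finite distance from each $y$.

This $x$ may be a like particle on the left of $y$, a like particle on its right, or an unlike particle. Between these pairs, either no arc is open or one arc of each species is open, and an unlike pair switches between the two states. The three weights are
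\[
\int_0^\infty\frac{e^{\pm iux}dx}{\sinh^\kappa x}=\Omega(u)\sin\frac{\pi(\kappa\pm iu)}2,\qquad
\int_{-\infty}^\infty\frac{e^{iux}dx}{\cosh^\kappa x}=\Omega(u)\sin\pi\kappa,
\]
with $\Omega(u)\propto\Gamma(\frac{\kappa+iu}2)\Gamma(\frac{\kappa-iu}2)$. They are six-vertex weights with anisotropy $-\cos\pi\kappa$. Since $Q$ does not depend on $y$, Eq.~(\ref{Q}) becomes $T(u)\mathcal A={\rm const}\cdot\lim Q(u)\,\mathcal A$, where $T$ is the transfer matrix. As $\mathcal A\ge0$, it is the Perron-Frobenius vector of $T(0)$. Hence $Q$ tends to a nonzero multiple of $\Omega^N\tau_*$ for real $u$.

On the other hand, $F^0/\Pi(u+i\kappa)\Pi(u-i\kappa)$ tends to a multiple of $\Omega^N$. Since $2\kappa_0<1$, Eqs.~(\ref{h}) and (\ref{three}) show that $h(0)[\tau+O(e^{-\kappa L})]$ tends to a nonzero multiple of $\tau_*$. Also $X_j\to-1$, so (\ref{tau}) gives $\tau(k_j+i\kappa)\to\tau_*(i\kappa)\ne0$. Therefore $\tau\to\tau_*$, and by uniqueness $q\to q_*$. This proves (\ref{ba}), with the stated $I_j$ and $J_a$, for some arbitrarily large values of $L$.

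From such a point we lower $L$ to its desired value, then move $\kappa$, and finally turn on $\Phi$. Along this path, consider the property that (\ref{space}) holds and that $q$ has $M$ real simple zeros obeying (\ref{ba}). If it holds up to some point, it holds a little further, by (\ref{better}) and step (ii). It also passes to limits. Two rapidities cannot merge, since their $J_a$ differ. If exactly $m\ge1$ of them went to $\pm\infty$, the sum of their equations (\ref{bal}) would give $\Phi=\pm2\pi g(n+m)$, which is excluded. So the property holds along the whole path. Together with (\ref{peig}) and (\ref{kr}), this proves (\ref{ba}) and (\ref{err}).

% Step (iv)

It remains to expand the energy at fixed $d$. We need $S*\eta$ to order $1/L$, and obtain it by a real-variable form of the argument of Ref.~\cite{nlie}. Let $G$ be the rapidly decreasing kernel with $\tilde G=\tilde A_2/(1+\tilde A_2)$, so that $\int G=1-1/2g$. Then
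\begin{equation}
Z_s'=\Sigma-G'*\eta,\qquad\Sigma(x)=\sum_jS(x-k_j),\qquad
\eta(\pm\infty)\equiv\eta_\pm=\frac\Phi{2\pi}\mp gn.
\label{Zs}
\end{equation}
The function $\Sigma$ is of exact order $Le^{-\alpha|x|}$ and bounds its own derivatives up to constants, while $G'*\eta$ and its derivatives are $O(1)$. Define $x_0$ by $Le^{-\alpha x_0}=C_1$, with $C_1$ a large constant. For $|x|\le x_0$ we have $Z_s'\ge\Sigma/2$. Every unit interval there contains a rapidity, since $\eta$ is bounded. Hence for $|x|\le x_0-1$, $\eta$ is a periodic sawtooth function of $Z_s$, with mean zero and mean square $1/12$.

This has two consequences. First, $\eta\to0$ and $\eta^2\to1/12$ weakly. Second, if $f$, $f'$ and $f''$ are $O(e^{-3\alpha|x|})$, then $\int\eta f=O(L^{-2})$. To see this, cut $f$ off smoothly just inside $\pm(x_0-1)$. The outer part contributes $O(L^{-3})$. In the inner part, two partial integrations of the sawtooth gain a factor $L^{-2}e^{2\alpha|x|}$.

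Let $\zeta_+$ rise smoothly from $0$ to $1$ on $[-1,1]$, and put $\zeta_-=1-\zeta_+$ and $\Lambda_\pm=\sum_je^{\pm\alpha k_j}$. For bounded $k$, the function $S(x-k)-\sum_\pm e^{\pm\alpha k}\zeta_\pm(x)\Sigma(x)/\Lambda_\pm$ is such an $f$. Therefore
\begin{equation}
(S*\eta)(k)=\sum_\pm\frac{T_\pm e^{\pm\alpha k}}{\Lambda_\pm}+O(L^{-2}),\qquad T_\pm=\int\zeta_\pm\eta\,\Sigma\,dx.
\label{Seta}
\end{equation}

We insert $\Sigma=Z_s'+G'*\eta$ in $T_+$. The function $\eta^2$ is continuous with derivative $-2\eta Z_s'$, so the first term gives $-\frac12\eta_+^2+\frac12\int\zeta_+'\eta^2=-\frac12\eta_+^2+\frac1{24}+o(1)$. In the second term, $\int\zeta_+\eta\,G'*(\zeta_-\eta)\to0$ by weak convergence, since $\zeta_+(x)G'(x-x')\zeta_-(x')$ is integrable in the plane. In the remaining double integral $\int\zeta_+\eta\,G'*(\zeta_+\eta)$, restrict $x$ to $x<x_1$. The part $x'<x_1$ vanishes because $G'$ is odd, and the part $x'>x_1$ tends to $\frac12\eta_+^2\int G$ as $x_1\to\infty$. Treating $T_-$ in the same way, we find
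\begin{equation}
T_\pm=\pm\left(\frac1{24}-\frac{\eta_\pm^2}{4g}\right)+o(1).
\label{T}
\end{equation}

Finally, we compare the $k_j$ with the points $k_j^0$ defined by $L\int_0^{k_j^0}\rho=I_j$. For smooth $f$, the midpoint rule reads
\begin{equation}
\sum_jf(k_j^0)=L\int_{-B}^Bf\rho\,dk-\frac{f'(B)-f'(-B)}{24L\rho(B)}+O(L^{-3}).
\label{mid}
\end{equation}
We apply it to the integrated form of (\ref{int}) and subtract the result from (\ref{Zc}). For $\delta_j=k_j-k_j^0$ this gives
\begin{equation}
\frac{L\delta_j}{2\pi}+\sum_lR_{jl}(\delta_j-\delta_l)
=-(S*\eta)(k_j)-\frac{R(k_j^0-B)-R(k_j^0+B)}{24L\rho(B)}+O(L^{-3}),
\label{lin}
\end{equation}
where $R_{jl}=R_{lj}>0$ is the mean of $R$ between $k_j^0-k_l^0$ and $k_j-k_l$. The right side is $O(1/L)$. Looking at the largest $|\delta_j|$, we see that $\delta_j=O(L^{-2})$. In particular, $\Lambda_\pm/L\to\int_{-B}^Be^{\alpha k}\rho\,dk$.

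By (\ref{int}), the velocity $v=\epsilon'/2\pi\rho$ satisfies
\[
\frac{v(k)}{2\pi}+\int_{-B}^BR(k-k')[v(k)-v(k')]\rho(k')dk'=\frac k{2\pi}.
\]
We multiply (\ref{lin}) by $2\pi v(k_j^0)$, sum over $j$ and use the symmetry of $R_{jl}$, to obtain
\begin{equation}
L\sum_jk_j^0\delta_j=-2\pi v_s(T_+-T_-)-\frac{\epsilon'(B)-B}{12\rho(B)}+o(1).
\end{equation}
Equation (\ref{mid}) also gives $\frac12\sum_j(k_j^0)^2=Le_0-B/[12L\rho(B)]+O(L^{-3})$. Adding the two contributions, and using (\ref{err}), (\ref{Zs}) and (\ref{T}), we obtain (\ref{main}). All estimates are uniform in $\Phi$, so the end points of the flux interval follow from the continuity of $E$.

The transport coefficients can now be read off. For every fixed $0<|\Phi|\le2\pi(1+s)$,
\begin{align}
D&\equiv\lim_{L\to\infty}\frac{2L}{\Phi^2}\,[E(0,\Phi)-E(0,0)]=\frac{v_s}{2\pi(1+s)},\\
\chi^{-1}&\equiv\lim_{L\to\infty}2L\,[E(1,0)-E(0,0)]=2\pi(1+s)v_s,
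\end{align}
and hence $D\chi^{-1}=v_s^2$. These are the values predicted in Refs.~\cite{rs,rspla}, now obtained as properties of the spectrum of (\ref{ham}). We point out that the limit is taken at fixed flux along the adiabatic level, and we have not shown that it commutes with differentiation at $\Phi=0$. Nor have we treated fluxes beyond the threshold, where rapidities leave the real axis.

In conclusion, the AsymBA for the twisted SC model is exponentially accurate for the adiabatic ground state, at any density and for all $-1<s<0$. The H-I structure of the spin waves is exact on a finite ring, once the momenta are defined as Floquet exponents of the Baxter equation. The energy is parabolic in the flux, to order $1/L$, over the whole range of real rapidities, and each of the two gapless modes contributes the Casimir term of central charge one.

\end{document}
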